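# Optimal bounds on the shift of the fitted neutrino mass by right-handed currents in beta decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tritium experiments fit the neutrino mass $m$ together with the endpoint, the amplitude and the background. Right-handed couplings multiply the spectrum by $1+b'm/E_\nu$, and their effect on this fit has been estimated numerically for particular designs. We determine its exact range. For every $m>0$, every $0<|b'|\le1$, every measuring time distribution and every strictly totally positive response, the ratio of fitted to true mass lies between $5(1+b')/(5+b')$ and $\sqrt{1+b'^2/2}$. Both limits are optimal, and the fit is never driven to zero mass. We also obtain the optimal limits when the measuring points stay a given distance from the endpoint. For general responses, including inelastic scattering, and any number of light states, we prove the small-mass law $m_{\rm fit}^2\simeq\langle m^2\rangle+\frac12\langle b'm\rangle^2$ and give its first correction. In this limit the mass shift is quadratic in the couplings, non-negative, and below 1.7 % for $|b'|\le0.26$.

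## 1. The neutrino mass fit with a free endpoint

KATRIN counts the tritium decay electrons that pass an adjustable potential barrier, and has reached $m<0.45$ eV [1]. Bonn et al. [2] simulated its design and found that unaccounted right-handed couplings move the fitted mass by about 5–10 % when the endpoint is free. Here we ask how large the shift can be over all designs.

Let $x=E_0-E$ be the depth below the true nominal endpoint. As in Ref. [2], slowly varying factors are dropped. The *standard* differential and integral spectra used in the fit are

$$
v(x)=A\,u\sqrt{u^2-q},\qquad V(x)=\frac A3\,(u^2-q)^{3/2},\qquad u=x-\delta,\quad q=\mu^2\ge0, \tag{1}
$$

for $u>\mu$, and zero otherwise. The fitted mass is $\mu$ and the fitted endpoint is $E_0-\delta$.

There are $n\ge4$ measuring points. Point $i$ averages the integral spectrum with a probability measure $\kappa_i$, which describes the filter, the final states and the energy losses. We write $(\mathcal KF)_i=\int F\,d\kappa_i$. The model rates and the true rates are

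$$
f_i=B+(\mathcal KV)_i,\qquad N_i=B_0+(\mathcal KW)_i ,
$$

where $B$ and $B_0$ are backgrounds and $W$ is the true integral spectrum.

The shift is defined with noise-free data. A *fit* is any local minimum of $\chi^2=\sum_i\omega_i(N_i-f_i)^2$ over $A>0$, $q\ge0$, $\delta$ and $B$. The weights $\omega_i>0$ are arbitrary. Section 3 uses only that $\partial\chi^2/\partial f_i$ has the sign of $f_i-N_i$, so it also covers Poisson likelihood fits.

We call the response *regular* if the $\kappa_i$ have densities $k_i$ that are strictly totally positive of order four [3]. This means that all determinants $\det[k_{i_a}(x_c)]$ of order at most four are positive for increasing indices and arguments.

A Gaussian broadening of any width, followed by averaging over disjoint intervals, is regular. Indeed, the determinant is then an average of Gaussian determinants with ordered centres, and these are positive. This includes a filter with any monotonic transmission edge, provided the points are separated by more than the width of the edge. KATRIN's full response, with inelastic scattering and electronic excitations, need not be regular. It is treated in Section 4.

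## 2. Right-handed couplings and the local neutrino mass

With right-handed couplings and one mass $m>0$, the spectra for $x>m$ are [2, 4, 5]

$$
w=(x+bm)\sqrt{x^2-m^2},\qquad
W=\frac{(x^2-m^2)^{3/2}}3+\frac{bm}2\left[x\sqrt{x^2-m^2}-m^2\operatorname{arcosh}\frac xm\right]. \tag{2}
$$

Here $b$ is the parameter $b'$ of Ref. [2], where $|b|<0.26$ was obtained at 95 % CL. We allow $0<|b|\le1$.

We first determine which mass the spectrum imitates at a single energy. For a differential spectrum, let $g$ be its logarithmic derivative and let $\rho=-g'/g^2$. For the standard spectrum, with $y=q/u^2\in[0,1)$,

$$
g_v=\frac{2-y}{u(1-y)},\quad \rho_v=P(y)\equiv\frac{2-y+y^2}{(2-y)^2},\quad \frac{3Vg_v}{v}=2-y,\quad \mu=\frac{\psi(y)}{g_v}, \tag{3}
$$

where $\psi(y)=\sqrt y\,(2-y)/(1-y)$. The function $\psi$ increases strictly. Since $P'=(2+3y)/(2-y)^3$, the function $P$ increases strictly from $1/2$ to $2$.

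The polynomial $w^2$ has the roots $r_j=-m,-bm,-bm,m$. With $z_j=1/(x-r_j)>0$,

$$
g_w=\frac12\sum_j z_j,\qquad \rho_w=\frac{2\sum_j z_j^2}{(\sum_j z_j)^2}\in\left(\tfrac12,2\right). \tag{4}
$$

Integrating $(w/g_w)'=(1+\rho_w)w$ from threshold gives $1<3Wg_w/w<2$. We can therefore define two *local masses*,

$$
m_D(x)=\frac{\psi\big(P^{-1}(\rho_w)\big)}{g_w},\qquad
m_I(x)=\frac{\psi\big(2-3Wg_w/w\big)}{g_w}. \tag{5}
$$

By Eq. (3), $m_D(x)$ is the mass of the standard spectrum that matches $w,w',w''$ at $x$. Likewise $m_I(x)$ is the mass of the one that matches $W,W',W''$.

**(a) The function $m_D$ is strictly monotonic. Its limits at threshold and at infinity are**

$$
m_{\rm near}=\frac{5(1+b)}{5+b}\,m,\qquad m_{\rm far}=m\sqrt{1+b^2/2}. \tag{6}
$$

Suppose that $m_D'(x)=0$, and let $v$ be the matching spectrum at $x$. Eq. (5) expresses $m_D$ through $g$ and $g'$, with a nonzero partial derivative in $g'$. The same expression is constant along $v$. Hence $g_w''=g_v''$ at $x$, in addition to $g_w=g_v$ and $g_w'=g_v'$.

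Form numbers $\tilde z_j$ from the roots $\delta-\mu,\delta,\delta,\delta+\mu$ of $v^2$. The $z_j$ and the $\tilde z_j$ then have equal power sums of orders 1, 2 and 3. By Newton's identities, $\prod_j(z-z_j)$ and $\prod_j(z-\tilde z_j)$ differ by a constant.

For $|b|<1$, each of these quartics has its only local maximum at its double root, where it vanishes. So the constant is zero and the roots agree, which forces $b=0$. For $|b|=1$, the derivative of the first quartic has a double root, whereas that of the second has three distinct roots. Both cases are contradictory, so $m_D'$ never vanishes.

For $x\to\infty$, Eq. (4) gives $2\rho_w-1\simeq\operatorname{Var}(r)/x^2$ and $g_w\simeq2/x$. Since $2P(y)-1\simeq y/2$,

$$
m_D^2\to2\operatorname{Var}(r)=m^2(1+b^2/2).
$$

For $t=x-m\to0$ and $b>-1$, we have $2g_w=1/t+\alpha+O(t)$ with $\alpha=(5+b)/[2m(1+b)]$. Thus $\rho_w\simeq2-4\alpha t$, while $P(y)\simeq2-5(1-y)$. It follows that $m_D\to5/(2\alpha)=m_{\rm near}$. For $b=-1$ we have $\rho_w\to2/3$ and $g_w\to\infty$, so $m_D\to0=m_{\rm near}$.

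The next property concerns sign changes. A *word* is an alternating sequence of signs $s=(s_1,\dots,s_k)$. A function or vector $F$ *contains* $s$ if $s_aF(t_a)>0$ at some $t_1<\dots<t_k$. Otherwise it *avoids* $s$. It *weakly contains* $s$ if these inequalities hold with $\ge$.

**(b) Let $v$ be any standard spectrum of mass $\mu$. If $m_D>\mu$ inside an interval, then $w-v$ avoids $(+,-,+)$ there. If $m_D<\mu$, it avoids $(-,+,-)$.** For the interval $(m,\infty)$, these conclusions hold on the whole line.

Both $g_w$ and $g_v$ decrease strictly from $\infty$ to $0$. Let $X_w(g)$ and $X_v(g)$ be their inverses, and put $D=X_w-X_v$. Then

$$
D'(g)=\frac1{g^2}\left(\frac1{\rho_v}-\frac1{\rho_w}\right),
$$

with both $\rho$'s taken at the same $g$. By Eqs. (3) and (5), this has the sign of $m_D(X_w(g))-\mu$.

On the common support put $h=\ln(w/v)$. The derivative $h'(x)$ has the sign of $D(g_w(x))$. If $m_D>\mu$, this quantity decreases strictly in $x$. Thus $h'$ has at most one zero, even counting the ends of the interval, and $h$ has no interior minimum.

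If the two thresholds differ, $h$ diverges at the later one, with the sign that $w-v$ has between them. The word $(+,-,+)$ would therefore require an interior minimum of $h$. The other case is symmetric.

**(c) The value $m_I(x)$ lies strictly between $m_{\rm near}$ and $m_D(x)$, and $m_I$ is strictly monotonic in the same direction as $m_D$.**

Let $V$ match $W$ to second order at $x$. Then $h(x)=h'(x)=0$ and $\int_{-\infty}^x(w-v)=0$. So $h$ has another zero below $x$, and by Rolle's theorem so does $h'$. By the proof of (b), $m_D-\mu$ cannot keep a strict sign on $(m,x)$. Hence $m_I(x)=m_D(\xi)$ for some $\xi\in(m,x)$, and (a) gives the first claim.

As a function of $(W,W',W'')$, the quantity $m_I$ has a negative partial derivative in $W''$. It is constant along $V$. Therefore $m_I'$ has the sign of

$$
V'''-W'''=w\,g_w^2\,(\rho_w-\rho_v),
$$

which is the sign of $m_D-m_I$. This gives the second claim.

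## 3. Right-handed couplings and the range of the fitted mass

**Result 1. For a regular response and arbitrary weights, every fitted mass $\mu$ lies strictly between $m_{\rm near}$ and $m_{\rm far}$. Neither limit can be improved.** In particular, no fit has $\mu=0$.

The proof has three steps, followed by the proof of optimality.

*Step 1: the response creates no sign changes.* We need the classical variation-diminishing property [3] in the following form. If $F\not\equiv0$ avoids a word $s$ of length $k\le4$, then $\mathcal KF$ does not weakly contain $s$.

To see this, divide the line into $j\le k$ intervals $I_c$ on which $F$ is not identically zero and has alternating signs $s'_c$. If $j=k$, then $s'=-s$. If $\mathcal KF$ weakly contained $s$, it would thus weakly contain $-s'$ at some indices $i_1<\dots<i_j$.

The matrix $H_{ac}=\int_{I_c}k_{i_a}|F|$ has positive minors, so $(H^{-1})_{ca}$ has the sign $s'_as'_c$. From $(\mathcal KF)_{i_a}=(Hs')_a$ we would obtain

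$$
1=\sum_a\big|(H^{-1})_{ca}\big|\,s'_a\,(\mathcal KF)_{i_a}\le0,
$$

which is impossible.

*Step 2: the sign of the mass gradient.* The four fit parameters move the model along $e_k=\mathcal KE_k$, where

$$
(E_1,E_2,E_3,E_4)=(1,\;V,\;v,\;\partial_qV).
$$

On $u>\mu$ the derivatives of $E_2,E_3,E_4$ are $v$, $vg_v$ and $-vG/2$, with $G=1/(u^2-q)$. Below threshold they vanish. One finds

$$
\frac{dg_v}{dG}=\frac u2(2-y+y^2),\qquad \frac d{du}\frac{dg_v}{dG}=\frac12(1-y)(2+3y)>0 .
$$

Since $g_v$ decreases with $u$, the function $G$ is strictly convex in $g_v$. Consequently $v(\alpha+\beta g_v-G/2)$ avoids $(+,-,+)$ for all constants $\alpha,\beta$. Also $v(\alpha+g_v)$ avoids $(-,+)$, and $v\ge0$.

On integrating, we see that $E_k$ plus any combination of the preceding functions avoids the word $s^k$, where

$$
s^1=(-),\quad s^2=(+,-),\quad s^3=(+,-,+),\quad s^4=(-,+,-,+).
$$

Step 1 now gives:

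$(*)$ The vector $e_k$ plus any combination of $e_1,\dots,e_{k-1}$ does not weakly contain $s^k$.

At a fit, the weighted residual $Z_i=\omega_i(N_i-f_i)$ is orthogonal to $e_1,e_2,e_3$. Suppose that $Z$ is nonzero and avoids $s^4$ or $-s^4$. Its indices then split into $k\le4$ consecutive blocks of alternating sign. In each of the first $k-1$ blocks, choose as a node the last index with $Z_i\ne0$.

By $(*)$, no nontrivial combination of $e_1,\dots,e_{k-1}$ has $k-1$ zeros. Hence some vector $e=e_k+\sum_{j<k}\alpha_je_j$ vanishes at the nodes. Applying $(*)$ to the nodes and one further index shows that $e$ has the strict signs $-s^k$ on the $k$ gaps defined by the nodes.

All nonzero terms of $Z\cdot e$ therefore have the same sign, and the last block supplies at least one. Orthogonality forces $k=4$. Since $\partial_q\chi^2=-2Z\cdot e_4$, we conclude that

$$
Z\text{ avoids }s^4\ \Rightarrow\ \partial_q\chi^2<0,\qquad
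Z\text{ avoids }-s^4\ \Rightarrow\ \partial_q\chi^2>0. \tag{7}
$$

*Step 3: the residual.* Suppose that $\mu\le\min(m_{\rm near},m_{\rm far})$. By (a), $m_D>\mu$ everywhere. By (b), $w-v$ avoids $(+,-,+)$, and it is not identically zero. Its primitive $W+B_0-V-B$ then avoids $s^4$.

Step 1 shows that $Z$ does not weakly contain $s^4$, so $Z$ is nonzero and avoids $s^4$. By Eq. (7), increasing $q$ lowers $\chi^2$. This excludes a minimum, also at the boundary $q=0$.

If $\mu\ge\max(m_{\rm near},m_{\rm far})$, the same argument with reversed signs shows that decreasing $q$ lowers $\chi^2$. This proves the bounds.

*Optimality.* Take one pure background point and three sharply defined signal points. Since $(3V)^{2/3}=A^{2/3}[(x-\delta)^2-\mu^2]$, an exact fit amounts to quadratic interpolation of $(3W)^{2/3}$.

When the three points merge at $x_0$, the interpolant tends to the Taylor polynomial, and $\mu\to m_I(x_0)$. By (c), this tends to $m_{\rm near}$ as $x_0\to m$. At the other extreme, Eq. (2) gives

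$$
(3W)^{2/3}=(x+bm/2)^2-m_{\rm far}^2+O(x^{-1}\ln x).
$$

Interpolation at $X,2X,3X$ therefore gives $\mu\to m_{\rm far}$ as $X\to\infty$.

At these exact fits, the rates determine the four parameters smoothly. The fits thus persist under a sufficiently small Gaussian broadening, which makes the response regular. ∎

The bounds also hold for a differential measurement with a regular response and known background. One drops $E_1$ and applies the argument to $w-v$ and to $E_2',E_3',E_4'$, with words one letter shorter.

For $|b|\le0.26$, Result 1 gives $0.78<\mu/m<1.20$. The range is narrower if the points stay away from threshold.

**Result 2. Suppose that one point measures only background, and that the other $\kappa_i$ have arbitrary shapes on disjoint compact intervals in $[x_0,\infty)$, with $x_0>m$. Then every fit with threshold $\delta+\mu<x_0$ has $\mu$ strictly between $m_I(x_0)$ and $m_{\rm far}$. Both limits are optimal.**

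By the mean value theorem, the data vector of a continuous $F$ now consists of $F(-\infty)$ and of values of $F$ at increasing points of $[x_0,\infty)$. For $k\ge2$, the derivatives used in Step 2 are analytic and not identically zero on $u>\mu$. Weak containment of $s^k$ by the data vector would thus make the derivative contain a word that it avoids. Hence $(*)$ and Eq. (7) remain valid.

Let $\mu$ be at or below the smaller of the two limits. By (a) and (c), both $m_D$ and $m_I$ exceed $\mu$ on $(x_0,\infty)$. Put $c=B_0-B$, and suppose that $W+c-V$ weakly contains $s^4$ at four sampling points.

If all four are signal points, then $w-v$ contains $(+,-,+)$ in $(x_0,\infty)$. This contradicts (b).

Otherwise the first point is the background point, so $c\le0$. The function $\ln[(W+c)/V]$ is then defined between the second and fourth points, and it has an interior minimum $\xi>x_0$. Rescale $V$ to a spectrum $\tilde V$ that touches $W+c$ at $\xi$. At that point,

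$$
W\ge\tilde V,\qquad W'=\tilde V',\qquad W''\ge\tilde V''>0 .
$$

Thus $2-3WW''/W'^2\le2-3\tilde V\tilde V''/\tilde V'^2$ and $g_w\ge g_v$. Eqs. (3) and (5) give $m_I(\xi)\le\mu$, again a contradiction.

So $Z$ is nonzero and avoids $s^4$, and Eq. (7) excludes a minimum. For the upper limit one has $c\ge0$ and an interior maximum, and the comparisons reverse. The three-point fits constructed above prove optimality. ∎

**Table 1.** The limit $m_I(x_0)/m$, evaluated from Eq. (5) for the couplings used in Ref. [2]. The other limit is $m_{\rm far}/m=1.019$ in every case.

| $x_0/m$ | $\to1$ | 2 | 5 | 10 | 30 |
|---|---|---|---|---|---|
| $b=+0.28$ | 1.212 | 1.183 | 1.139 | 1.105 | 1.063 |
| $b=-0.28$ | 0.763 | 0.809 | 0.877 | 0.923 | 0.973 |

For example, take $m=0.3$ eV and $x_0=3$ eV. For these couplings, every measuring time distribution then gives a shift between about $-8$ % and $+11$ %. This is the size found in Ref. [2]. **The figure of 5–10 % is not universal, however: a measurement that resolves the threshold can be shifted by as much as $-24$ % or $+21$ %.**

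## 4. General responses and several mass states

We now drop regularity. We assume that the $\kappa_i$ have finite third moments on $x>0$ and bounded densities near $x=0$. Final states, scattering and the spacing of the points are otherwise arbitrary.

The true spectrum may be a mixture of spectra (2), with masses $m_k\le M$, couplings $|b_k|\le1$ and non-negative weights summing to one. Brackets denote the weighted average, and we assume $\langle m^2\rangle>0$. We put $a=\langle bm\rangle$ and $\ell=\ln(1\,{\rm eV}/M)$.

Let $J$ be the Jacobian of the rates with respect to $\theta=(A,\delta,q,B)$ at the massless point $(1,0,0,B_0)$. We assume that $J$ has rank four, so that the statistical errors are finite. With $\Omega=\operatorname{diag}(\omega_i)$ fixed, let $c_i$ be the $q$ row of $(J^T\Omega J)^{-1}J^T\Omega$, and set $\gamma=\sum_ic_i\kappa_i$. This signed measure depends only on the design.

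**Result 3. As $M\to0$, the best fit in a sufficiently small fixed neighbourhood of the massless point satisfies**

$$
\mu^2=\langle m^2\rangle+\frac{a^2}2+\int_{x>0}R\,d\gamma+O\big(\langle m^2\rangle M^2\ell\big), \tag{8}
$$

**uniformly in the number of states, their weights and their couplings.** Here

$$
R(x)=-\frac12\Big\langle bm^3\ln\frac{2x}m\Big\rangle+\frac{a\langle m^2\rangle-\langle bm^3\rangle}4+\frac{a^3}{12}. \tag{9}
$$

For the proof, write each spectrum (2), for $x>0$, as

$$
W=\frac{x^3}3+\frac{bm}2x^2-\frac{m^2}2x-\frac{bm^3}4\Big(1+2\ln\frac{2x}m\Big)+m^3\eta(x/m).
$$

The remainder obeys $|\eta(t)|\le C/t$ for $t\ge1$ and $|\eta(t)|\le C(1+|\ln t|)$ for $t<1$, uniformly in $b$. After integration against $\kappa_i$ and averaging over the states, it contributes $O(\langle m^2\rangle M^2\ell)$.

Choose the parameter point $\theta_*$ with

$$
A=1,\qquad B=B_0,\qquad \delta=-a/2,\qquad q=q_*=\langle m^2\rangle+a^2/2 .
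$$

The same expansion with $b=0$ applies to $V$. To the same accuracy in the rates, $V$ may be replaced by $(x-\delta)^3/3-q_*(x-\delta)/2$ for $x>0$ and by zero for $x<0$. Moving the cut from $x=\delta$ to $x=0$ costs only $O(\delta^4+q_*\delta^2)$.

The terms in $x^3$, $x^2$ and $x$ now cancel in $W-V$, and what remains is $R$. The vector $d=N-f(\theta_*)$ therefore satisfies

$$
d_i=\int_{x>0}R\,d\kappa_i+O\big(\langle m^2\rangle M^2\ell\big),\qquad \|d\|=O\big(\langle m^2\rangle M\ell\big).
$$

Differentiating Eq. (1) shows that the Jacobian at $\theta$ differs from $J$ by $O(|A-1|+|\delta|+\sqrt q)$. On a small convex neighbourhood, $\|f(\theta)-f(\theta')\|$ is thus bounded below by a constant times $\|\theta-\theta'\|$.

In the norm defined by $\chi^2$, the best fit $\hat\theta$ obeys $\|f(\hat\theta)-f(\theta_*)\|\le2\|d\|$. Hence $\hat\theta-\theta_*=O(\langle m^2\rangle M\ell)$. For small $M$ this is less than $q_*$, so the minimum is interior. The Jacobians in its normal equations equal $J+O(M)$, and therefore

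$$
\hat\theta-\theta_*=(J^T\Omega J)^{-1}J^T\Omega\,d+O(M\|d\|).
$$

The $q$ component is Eq. (8). ∎

The Cauchy–Schwarz inequality gives $a^2\le\langle b^2\rangle\langle m^2\rangle$, so

$$
1-O(M\ell)\le\frac{\mu^2}{\langle m^2\rangle}\le1+\frac{\langle b^2\rangle}2+O(M\ell). \tag{10}
$$

**For small masses, the endpoint absorbs the term linear in the couplings by moving up by $\langle bm\rangle/2$. The limiting relative mass shift is non-negative, independent of the design, and below 1.7 % if all $|b_k|\le0.26$.**

At a few tenths of an eV the correction in Eq. (8) matters. For one mass, one background point and three sharp signal points $x_j$, we have $c_j=-2l_j/x_j$ with $l_j=\prod_{k\ne j}x_k/(x_k-x_j)$. This gives

$$
\mu^2\simeq m^2\Big(1+\frac{b^2}2\Big)+bm^3\sum_j\frac{l_j}{x_j}\Big(\ln\frac{2x_j}m-\frac{b^2}6\Big). \tag{11}
$$

As an illustration, choose $x_j=3,10,30$ eV and $m=0.35$ eV. Eq. (11) gives $\mu=0.377$ eV for $b=+0.28$ and $\mu=0.335$ eV for $b=-0.28$. The KATRIN simulation of Ref. [2] found 0.38 eV and 0.33 eV.

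For KATRIN's full response we have proved only the expansion (8), whose remainder constant depends on the design. We do not claim the finite-mass bounds of Section 3 for that response. Nor have we treated the conventional continuations of Eq. (1) to $q<0$.

Stephenson, Goldman and McKellar [5] gave the integral spectrum (2) and defined an apparent mass at a single energy. Their quantity keeps the endpoint and the normalization fixed and can have a negative square. The local masses (5) free both parameters, and their squares are positive. Bonn et al. [2] identified the fixed endpoint as the cause of the large shifts in Refs. [5, 6], and Results 1–3 put that conclusion on an exact footing.

Later work derived the general spectrum and studied exotic currents over its full range [7, 8]. The correlation between the interference term and the endpoint was found numerically in Ref. [9]. The KATRIN collaboration has scanned the $(m^2,b')$ plane with data, using the opposite sign convention for $b'$, and it cites Bonn et al. for the smallness of the mass shift [10]. To our knowledge, none of these works contains the bounds or the law derived here. The sign-change methods we used are classical [3, 11]. The matching of powers in Section 4 follows the idea behind the rule that an unaccounted broadening of variance $\sigma^2$ shifts the fitted $m^2$ by $-2\sigma^2$ [12].
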